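# 3+N–neutrino Oscillations at SNO

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine what the neutral-to-charged current ratio measured at the Sudbury Neutrino Observatory (SNO) implies for the sterile content of the solar neutrino flux when the number $N$ of sterile states, their mixings, their CP phases and the $^8$B flux are all unknown. We derive an exact identity for the response of the adiabatic survival probability $P_{ee}$ to the sterile matter potential. It yields a lower bound on $P_{ee}$, independent of $N$, whenever the extra mass states lie at least $2.2\times10^{-3}$ eV$^2$ from the solar pair. If these states have no $\nu_e$ component, $P_{ee}$ cannot fall more than 0.003 below its three–flavour value at any energy up to 10 MeV. For large splittings we also obtain the exact range of $P_{ee}$. With the mixing measured by JUNO, the sterile fraction of the $^8$B flux is then below 0.10 at 95% CL using SNO data, and below 0.07 when Super–Kamiokande is added. We also give the dependence on a $\nu_e$ component of the extra states.

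## I. Introduction

SNO observed $^8$B solar neutrinos in heavy water through the charged current (CC) and neutral current (NC) reactions

$$\nu_e+d\to p+p+e^-,\qquad \nu_x+d\to n+p+\nu_x\quad(x=e,\mu,\tau),\tag{1}$$

and through elastic scattering (ES) on electrons [1]. Sterile neutrinos contribute to none of these rates.

Before the first data, Gonzalez-Garcia and Peña-Garay [2] showed how the NC/CC ratio would constrain four–neutrino schemes in which one parameter, $\eta=\cos^2\vartheta_{23}\cos^2\vartheta_{24}$, fixes the sterile admixture. It was soon noticed that a larger $\eta$ can be hidden by a larger $^8$B flux [3], and that a reactor measurement of the solar mixing removes this degeneracy [4,5]. Fits with KamLAND gave $\eta\le0.09$ at $1\sigma$ [6], and disfavoured $\eta=1/4$ by $\Delta\chi^2=6.9$ with a free flux [7].

Those limits assume the one–parameter scheme, which is no longer general now that $\theta_{13}$ is known to be nonzero. Probabilities for general mixing have been derived [8–10], and numerical fits exist for a fixed small number of sterile states [11,12]. The recent solar analyses [13,14], including the one that frees the fluxes, set $\theta_{24}=\theta_{34}=0$. A recent study of NC detection in dark matter experiments [15] keeps these angles, but its analytic treatment takes $P_{ee}$ to be independent of them. The model–independent inequalities of Ref. [16] bound the sterile flux from below. We know of no upper limit valid for arbitrary $N$, mixings, phases and flux.

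In this paper we obtain such a limit. The new ingredient is a proof that the sterile matter potential can hardly lower $P_{ee}$, whatever the sterile sector. The JUNO measurement [17] then gives a minimum value of $P_{ee}$, the CC rate bounds the total flux, and the NC rate bounds its sterile part.

Section II recalls the four–neutrino case and explains why its argument does not carry over. Section III derives the bound for general $N$. Section IV applies it to the data, and Sec. V discusses its scope. All our numbers are direct evaluations of the displayed formulas or are labelled as estimates. We have performed no global fit.

## II. Four–Neutrino Mixing: Predictions for SNO

For any number of sterile states, $2E$ times the Hamiltonian is, up to a multiple of the identity,

$$H=M+A\,|\nu_e\rangle\langle\nu_e|+wS,\qquad A=2\sqrt2G_Fn_eE,\quad w=\sqrt2G_Fn_nE.\tag{2}$$

Here $M={\rm diag}(m_k^2)$ in the mass basis, shifted so that $m_1^2=0$ and $m_2^2=\Delta>0$. The operator $S$ projects on the sterile flavours, so $S\nu_e=0$. We write

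$$a_k=|U_{ek}|^2,\quad a=a_1+a_2,\quad b=1-a,\quad \tan^2\theta=\frac{a_2}{a_1},\quad \beta=\Delta\sin2\theta,$$

and take $d\equiv a_1-a_2>0$. For two levels, the usual matter splitting and $\nu_1$ fraction are

$$\Delta_0(A)=\sqrt{(aA-\Delta\cos2\theta)^2+\beta^2},\qquad f(A)=\frac12\left[1-\frac{aA-\Delta\cos2\theta}{\Delta_0(A)}\right].\tag{3}$$

The function $f$ is decreasing, and $\Delta_0\ge\max(\beta,\,aA\sin2\theta)$.

Let $F=\langle P_{es}\rangle_{\rm NC}$ be the sterile fraction of the flux, averaged with the NC response. The rates divided by their no–oscillation values satisfy

$$\frac{\rm[NC]}{\rm[CC]}=\frac{1-F}{\langle P_{ee}\rangle_{\rm CC}},\tag{4}$$

whatever the $^8$B flux. A lower bound on $P_{ee}$ therefore gives an upper bound on $F$.

In the scheme of Ref. [2] one has $b=0$, and adiabatic conversion gives

$$P_{ee}=\sin^2\theta+\cos2\theta\,f(A-\eta w),\qquad P_{es}=\eta\,(1-P_{ee}).\tag{5}$$

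Here $P_{ee}$ is smallest for purely active oscillations, which supplies the required bound.

For $b\neq0$ both relations fail. Choose phases so that

$$\nu_e=\sqrt a\,u+h,\qquad u=\cos\theta\,\nu_1+\sin\theta\,\nu_2,\qquad x=-\sin\theta\,\nu_1+\cos\theta\,\nu_2,\tag{6}$$

where $h$ is orthogonal to $\nu_1,\nu_2$ and $\|h\|^2=b$. The element $S_{xx}$ plays the role of $\eta$. But $S_{ux}$ no longer vanishes, and it is of first order in $\theta_{13}$. For $S_{xx}=0.1$ and $b=0.022$ it can reach 0.044, with any phase. It then changes $P_{es}$ by about half its value and can shift $P_{ee}$ in either direction. A bound must hold for every $S$.

## III. Allowed Survival Probabilities in 3+N Mixing

We make three assumptions.

1. Every $m_k^2$ with $k\ge3$ lies at least $2.2\times10^{-3}$ eV$^2$ from the interval $[0,\Delta]$. This includes $\nu_3$ in either ordering. All states are light enough to be emitted without kinematic suppression.
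2. In the Sun, $A\le A_0=1.6\times10^{-4}$ eV$^2$ and $w\le A/4$. For $E\le10$ MeV this follows from $n_e\le104\,N_A/{\rm cm}^3$ and $n_n\le n_e/2$, which hold in the standard solar model [18].
3. The two solar levels evolve adiabatically, and the mass states reach the Earth incoherently. Nothing is assumed about crossings among the other levels.

Define

$$g=2\times10^{-3}\ {\rm eV}^2,\qquad \epsilon=\frac{A_0}{g}=0.08,\qquad \kappa=a\left[\sin2\theta-\frac{2\epsilon b}{1-\epsilon b}\right].$$

We require $\kappa>1/4$. In the applications $\kappa\simeq0.9$.

Let $\lambda_1\le\lambda_2$ be the solar eigenvalues of $H$ at the production point, and $\Delta_m=\lambda_2-\lambda_1$. Let $\Pi_1,\Pi_2$ be their projectors and $Q=1-\Pi_1-\Pi_2$. Put $p_i=\|\Pi_i\nu_e\|^2$ and $q=Q\nu_e$. The other levels contribute non-negative terms to the daytime probability, so

$$P_{ee}\ge P_{12}\equiv a_1p_1+a_2p_2=d\,p_1+a_2\left(1-\|q\|^2\right).\tag{7}$$

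We bound $P_{12}$ in four steps, at fixed $A>0$.

**(a) Separation of the levels.** Since $S\nu_e=0$, the matter term in Eq. (2) lies between $0$ and $A$. By Weyl's inequalities it raises each ordered eigenvalue by an amount in $[0,A]$. Hence $\lambda_1,\lambda_2\in[0,\Delta+A]$, and all other eigenvalues are at least $g$ away from that interval:

$$\|(H-\mu)^{-1}Q\|\le 1/g\qquad\text{for }\mu\in[0,\Delta+A],\tag{8}$$

where the inverse is taken on the range of $Q$.

**(b) The $\nu_e$ content of the other levels.** From $Su=-Sh/\sqrt a$ we find

$$\left(H-\Delta\cos^2\theta-\tfrac w2\right)x=\tfrac\beta2\,u+w\left(S-\tfrac12\right)x,$$

$$\left(H-\Delta\sin^2\theta-aA\right)u=\tfrac\beta2\,x+\frac{(aA-wS)\,h}{\sqrt a}.$$

Apply $Q$ and use Eq. (8), together with $\|S-\frac12\|=\frac12$ and $\|aA-wS\|\le aA$. This gives

$$\|Qx\|\le\frac{\beta+w}{2g},\qquad \|Qu\|\le\frac{A\sqrt{ab}+\frac\beta2\|Qx\|}{g}.$$

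Since $\|q\|\le\sqrt b+\sqrt a\,\|Qu\|$,

$$\|q\|^2\le B\equiv\left[(1+\epsilon)\sqrt b+\frac{\beta(\beta+A_0/4)}{4g^2}\right]^2.\tag{9}$$

**(c) The problem without sterile potential.** At $w=0$ the matter term has rank one. The eigenvalues interlace, $0<\lambda_1<\Delta<\lambda_2$, and the eigenvectors are proportional to $(\lambda_i-M)^{-1}\nu_e$. Therefore

$$\frac1A=\sum_k\frac{a_k}{\lambda_i-m_k^2},\qquad \frac1{p_i}=A^2\sum_k\frac{a_k}{(\lambda_i-m_k^2)^2}.\tag{10}$$

Let $1/A_i$ be the part of the first sum with $k=1,2$. The remainder is at most $b/g$ in modulus, so

$$\frac{A}{1+\epsilon b}\le A_i\le\frac{A}{1-\epsilon b}.$$

By construction, $\lambda_i$ is the $i$-th eigenvalue of the two–level problem with potential $A_i$. Splitting the second sum in the same way gives

$$\frac1{p_1}\le\frac{(A/A_1)^2}{af(A_1)}+\epsilon^2b .$$

Since $f$ is decreasing and $af\le1$,

$$p_1\big|_{w=0}\ge\frac{a\,f\big(A/(1-\epsilon b)\big)}{(1+\epsilon b)^2+\epsilon^2b}.\tag{11}$$

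The two–level eigenvalues have slopes in $[0,a]$ as functions of the potential. Replacing $A_i$ by $A$ thus moves each by at most $aA\epsilon b/(1-\epsilon b)$. Restoring $wS$ raises each eigenvalue by an amount in $[0,w]$. Consequently

$$\Delta_m\ge\Delta_0(A)-\frac{2aA\epsilon b}{1-\epsilon b}-w\ \ge\ \kappa A-w>0.\tag{12}$$

No sterile sector can close the solar gap. For the parameters of Sec. IV, Eq. (12) gives $\Delta_m\ge0.7\beta$. Taking $\|dH/dr\|\lesssim A_0/(0.1R_\odot)$, the adiabaticity parameter $2E\|dH/dr\|/\Delta_m^2$ is at most about $4\times10^{-3}$. Adiabaticity is thus as well justified as for three neutrinos.

**(d) Dependence on the sterile potential.** We now vary $w$. Let $G_i=(H-\lambda_i)^{-1}Q$. First–order perturbation theory gives the exact derivatives

$$\frac{dp_1}{dw}=-2\,{\rm Re}\left\langle S\Pi_1\nu_e\,\Big|\,\frac{\Pi_2\nu_e}{\Delta_m}+G_1q\right\rangle,$$

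$$\frac{dp_2}{dw}=-2\,{\rm Re}\left\langle S\Pi_2\nu_e\,\Big|\,-\frac{\Pi_1\nu_e}{\Delta_m}+G_2q\right\rangle .$$

Set $\zeta=S\Pi_1\nu_e$. Because $\nu_e$ has no sterile component, $S\Pi_2\nu_e=-\zeta-Sq$. Using also $S^2=S$ and $G_2-G_1=\Delta_mG_1G_2$,

$$\frac{dp_1}{dw}=\frac2{\Delta_m}\Big[\|\zeta\|^2+{\rm Re}\langle\zeta|(1-\Delta_mG_1)q\rangle\Big],$$

$$\frac{d(p_1+p_2)}{dw}=2\Delta_m{\rm Re}\langle\zeta|G_1G_2q\rangle+2\,{\rm Re}\langle q|SG_2q\rangle .$$

Define $K=1-\Delta_mG_1+(a_2/d)\Delta_m^2G_1G_2$. Combining the two derivatives and completing the square,

$$\boxed{\ \frac{dP_{12}}{dw}=\frac{2d}{\Delta_m}\Big\|\zeta+\tfrac12SKq\Big\|^2-\frac{d}{2\Delta_m}\|SKq\|^2+2a_2\,{\rm Re}\langle q|SG_2q\rangle\ }\tag{13}$$

This identity involves no expansion in mixing angles or mass ratios. Its first term is non-negative. The other two are quadratic in $q$, so they are of order $b$ even though $S_{ux}$ is of order $\sqrt b$.

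By Eq. (8),

$$\|K\|\le K_0\equiv1+\tau+\frac{a_2}{d}\tau^2,\qquad \tau=\frac{\Delta+A_0}{g}.$$

Equations (9), (12) and (13) then give

$$\frac{dP_{12}}{dw}\ge-B\left[\frac{d\,K_0^2}{2(\kappa A-w)}+\frac{2a_2}{g}\right].$$

Integrating from $0$ to any $w\le A/4$,

$$P_{12}(w)\ge P_{12}(0)-\Lambda,\qquad \Lambda=\frac B2\left[d\,K_0^2\ln\frac{\kappa}{\kappa-1/4}+a_2\epsilon\right].\tag{14}$$

With Eqs. (7), (9) and (11) we arrive at the main result,

$$\boxed{\ P_{ee}\ \ge\ a_2(1-B)+\frac{a\,d\,f\big(A/(1-\epsilon b)\big)}{(1+\epsilon b)^2+\epsilon^2b}-\Lambda\ }\tag{15}$$

The only neutrino parameters on the right are $\Delta$, $\theta$ and $b$.

To see how much Eq. (15) gives away, we now find the exact range of $P_{12}$ in the usual limit $g\to\infty$, where $H$ reduces to the plane spanned by $u$ and $x$. Let $D=aA-\Delta\cos2\theta$. Assume $D>w$ and $\beta>w\sqrt b$, as holds in the solar core at 10 MeV. Then

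$$P_{12}=a^2\left[\sin^2\theta+\frac{\cos2\theta}{2}\left(1-\frac1{\sqrt{1+t^2}}\right)\right],\qquad t=\frac{|\beta+2wS_{ux}|}{D+w(S_{uu}-S_{xx})}.\tag{16}$$

From $0\le S\le1-|\nu_e\rangle\langle\nu_e|$, the $2\times2$ block of $S$ has the form $CTC$, with $C={\rm diag}(\sqrt b,1)$ and $0\le T\le1$. Thus $|S_{ux}|\le\sqrt b/2$. Its phase is free, so the extremes of $t$ occur for real $S_{ux}$.

The smallest (largest) value of $t$ is the one at which the minimum (maximum) over $T$ of

$$\beta-tD+w\,{\rm Tr}\left[T\begin{pmatrix}-tb&\sqrt b\\ \sqrt b&t\end{pmatrix}\right]$$

vanishes. The displayed matrix has trace $ta$ and determinant $-b(1+t^2)<0$. The extremes of the trace term are therefore its two eigenvalues, reached when $T$ is a rank–one projector. Setting $(tD-\beta)/w$ equal to an eigenvalue shows that the endpoints $t_\pm$ are the two roots of

$$(\beta-tD)\,\big(\beta-t(D-aw)\big)=w^2b\,(1+t^2).\tag{17}$$

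Both endpoints are attained with a single sterile neutrino. Indeed, the state

$$\nu_s=\cos\alpha\;x+\sin\alpha\left(\sqrt b\,u-\sqrt{a/b}\,h\right)$$

is normalized and orthogonal to $\nu_e$, and it produces every real rank–one projector $T$ as $\alpha$ varies. Further sterile states cannot enlarge the range. For $b\to0$ the roots become $\beta/D$ and $\beta/(D-w)$, the purely active and purely sterile cases of Ref. [2].

## IV. Expected Rates at SNO in 3+N Schemes

We use the JUNO values [17]

$$\sin^2\theta=0.3036\pm0.0064,\qquad \Delta=(7.388\pm0.078)\times10^{-5}\ {\rm eV}^2,$$

and $\sin^2\theta_{13}=0.022$. With $\xi=\sum_{k\ge4}|U_{ek}|^2$, one has $b=1-(1-\xi)\cos^2\theta_{13}$. We consider $\xi=0$, as in Ref. [2], and $\xi\simeq0.018$ to display the dependence.

JUNO normalizes its flux to near detectors. If the extra oscillations are averaged there as well, $\xi$ affects the extracted $\theta$ only at order $\xi^2$. We neglect the sterile part of the crust matter effect, since the whole effect is at the percent level.

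Equation (15) must be averaged over production points. The typical density for $^8$B neutrinos is $n_e\simeq90\,N_A/{\rm cm}^3$ [19], so at 10 MeV we take $\langle A\rangle\le\bar A=1.4\times10^{-4}$ eV$^2$.

The function $f$ is convex above the resonance and exceeds $1/2$ below it. Its tangent at $\bar A/(1-\epsilon b)$ is decreasing and stays below $1/4$ for all $A\ge0$, so it lies under $f$ everywhere. The averaged probability is therefore at least the right side of Eq. (15) evaluated at $\bar A$. We call this value $P_*$.

**Table I.** Evaluation of Eq. (15) at 10 MeV, with $K_0=1.128$. The last column uses only the maximum density.

| $\xi$ | $b$ | $B$ | $\kappa$ | first term | second term | $\Lambda$ | $P_*$ | bound at $A_0$ |
|---|---|---|---|---|---|---|---|---|
| 0 | 0.022 | 0.0258 | 0.896 | 0.2893 | 0.0287 | 0.0024 | 0.3155 | 0.3088 |
| 0.018 | 0.040 | 0.0469 | 0.877 | 0.2778 | 0.0285 | 0.0043 | 0.3019 | 0.2952 |

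For $\xi=0$, the quantity $P_{12}(0)$ differs from the full three–flavour probability only by $a_3p_3\le bB<0.0006$. Equation (14) then gives

$$P_{ee}\ge P_{ee}^{3\nu}-0.003\tag{18}$$

for every $N$, every production point and every energy up to 10 MeV.

For comparison, Eq. (17) at $A=\bar A$ and $w=\bar A/4$ has the roots $t_-=0.6145$ and $t_+=0.9427$. They give

$$0.3182\le P_{12}\le0.3416,\tag{19}$$

against 0.3193 with no sterile potential. Sterile mixing can thus really lower $P_{ee}$, unlike in Eq. (5). The bound $P_*$ lies within 0.003 of this minimum.

The combined SNO analysis [1] fits the active flux and the daytime $\nu_e$ spectrum. Its parameter $c_0$ is the CC/NC ratio at 10 MeV, so in the presence of sterile states

$$c_0=\frac{P_{ee}(10\ {\rm MeV})}{1-F}\ \ge\ \frac{P_*}{1-F}.\tag{20}$$

SNO finds $c_0=0.317\pm0.016\pm0.009$. The joint fit with Super–Kamiokande (SK) gives $c_0=0.308\pm0.015$ [20]. These two values are quoted from memory of the published tables, and Eq. (21) below applies to any replacement. Their use requires two comments, both based on estimates.

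- The fits treat $P_{es}$ as constant in the $\nu_{\mu,\tau}$ part of the ES rate, a limitation noted in Refs. [1,14]. That rate is proportional to $(1-r)P_{ee}+r(1-P_{es})$, with $r\simeq0.155$. Also $P_{es}-F\simeq(f-\langle f\rangle_{\rm NC})(S_{11}-S_{22})$, where the first factor is about 0.05 in modulus. The condition $S\nu_e=0$ implies $\sqrt{a_1S_{11}}\le\sqrt{a_2S_{22}}+\sqrt b$, so the second factor is at most about 0.12 for $F\lesssim0.1$. The resulting bias in $c_0$ is about 0.001, and we neglect it.
- SNO leaves the day–night asymmetry free, whereas the joint fit fixes it at an oscillation best fit. Solar best fits for $\Delta$ have been as low as $4.8\times10^{-5}$ eV$^2$, which would overstate the night–day difference by about 0.008. We raise the joint value by half of this, to $c_0=0.312$, which weakens the limit.

The error on $P_*$ comes mostly from $\theta$, with $\partial P_*/\partial\sin^2\theta\simeq0.79$. Adding the contributions of $\Delta$ and $\theta_{13}$ linearly gives $\sigma_*\simeq0.006$. Let $\sigma$ be the error on $c_0$, and define

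$$n(F)=\frac{P_*-(1-F)c_0}{\sqrt{(1-F)^2\sigma^2+\sigma_*^2}}.\tag{21}$$

For Gaussian errors, Eq. (20) implies that $n$ has unit variance and non-positive mean at the true $F$, for every allowed sterile sector. Excluding $n>1.645$ therefore has at least 95% coverage, with no scan over sterile parameters.

**Table II.** Upper limits on the sterile fraction $F$ for arbitrary $N$ and free $^8$B flux.

| Data used with JUNO | $\xi$ | $n=1$ | $n=1.645$ (95% CL) | $n=2.576$ |
|---|---|---|---|---|
| SNO | 0 | 0.062 | **0.096** | 0.142 |
| SNO+SK | 0 | 0.039 | **0.069** | 0.110 |
| SNO | 0.018 | 0.103 | 0.136 | 0.180 |
| SNO+SK | 0.018 | 0.081 | 0.110 | 0.149 |

The limits rise by about $2.2\,\xi$. Using the maximum solar density in place of the mean raises them by about 0.02.

To compare with earlier work, define $\eta=F/(1-\langle P_{ee}\rangle_{\rm NC})$, which equals $\cos^2\vartheta_{23}\cos^2\vartheta_{24}$ in the scheme of Ref. [2]. For this conversion only, we estimate $\langle P_{ee}\rangle_{\rm NC}\simeq0.35$. This corresponds to a $\nu_1$ fraction of about 0.15, above the values 0.09 and 0.12 found for the CC and ES responses [19]. For $\xi=0$ we obtain

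$$\eta<0.15\ \ ({\rm SNO}),\qquad \eta<0.11\ \ ({\rm SNO+SK})\qquad\text{at 95\% CL}.\tag{22}$$

The value $\eta=1/4$ is excluded at $3.0\sigma$ by SNO and at $3.9\sigma$ by SNO+SK. The global fit of Ref. [7] reached $2.6\sigma$ with a free flux and $2.9\sigma$ with the solar model flux. Our SNO+SK limit at $1\sigma$ is $\eta<0.06$, against 0.09 in Ref. [6]. A later update, which we recall as $\eta=-0.02\pm0.07$ [21], is comparable to our SNO+SK result. All these earlier figures apply only to the one–parameter scheme.

## V. Discussion

We have turned the NC/CC test of Ref. [2] into a bound that holds for any number of sterile neutrinos, with arbitrary mixings and phases and a free $^8$B flux. It rests on the identity (13). Because $\nu_e$ is orthogonal to the sterile flavours, the response of the survival probability to the sterile potential is a perfect square, up to terms of order $1-|U_{e1}|^2-|U_{e2}|^2$.

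Equations (13)–(15) are proved under the assumptions of Sec. III, and Eq. (17) is exact for large splittings. Table II relies in addition on Gaussian errors and on the estimates stated in Sec. IV. The numerical gain over the one–parameter fits is moderate, because the error on $c_0$ dominates. The main gain is that a limit of this strength now covers the whole class of models.

Some condition on the masses is unavoidable. Suppose each light state has a nearly degenerate sterile partner, with a common mixing angle and a splitting that matters only over the Sun–Earth distance. All solar rates are then rescaled by one factor and reactor rates are unchanged, so the sterile fraction cannot be separated from the flux. Sterile states near the solar splitting [22] are also outside our result.

For a single eV–scale state, atmospheric and beam data constrain $|U_{\mu4}|$ and $|U_{\tau4}|$ more strongly than solar data [12]. We also do not reach the benchmark $P_{es}\simeq0.05$ of Ref. [15]. Progress requires a better NC measurement. Equation (15) allows any such measurement to be compared directly with the CC rate, with no solar model flux and no choice of sterile scheme.
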